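# Efficient variable selection for Cox models with semiparametric relative risk under nearly linear sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Cox model whose log relative risk is the sum of a sparse linear term and a smooth function. The linear term has $d$ coefficients, of which $s$ are nonzero. We construct an estimator that selects the correct variables, is asymptotically normal with variance at most the oracle information bound, and recovers the smooth function at the optimal rate. It allows $s\log d$ to be as large as $n$ divided by a power of $\log n$, and the nonzero coefficients to be as small as a constant times $\sqrt{(\log d)/n}$. No smoothness is required of the covariate law, the censoring law, the baseline hazard or the least favorable direction. Lower bounds show that neither the signal condition nor the smoothness threshold can be weakened. The sparsity range is the largest possible up to the logarithmic factor.

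*Key words:* bias correction, oracle property, partially linear models, proportional hazards, semiparametric efficiency.

## 1. Introduction

Survival studies often record a few continuous covariates whose effects have unknown shape, together with many others whose effects can be taken as log-linear. The proportional hazards model with semiparametric relative risk accommodates both kinds. With a fixed number of linear covariates, efficient estimators were obtained in [10] for additive functions and in [23] for functions fitted by neural networks. Those results impose smoothness on the joint density of the data, so that the least favorable direction can be approximated at a rate.

Variable selection by nonconcave penalties was brought to the Cox model in [5]. Du, Ma and Liang [4] combined it with smoothing spline ANOVA. For fixed $d$, they stated an optimal rate for the nonparametric part and an oracle property for the parametric part. References [9] and [12] treated additive models with a diverging and an ultra-high-dimensional linear part, respectively. Reference [17] used neural networks and proved selection consistency with a threshold above the nonparametric rate. Asymptotic normality in this literature requires the number $s$ of active covariates to be small. Even without a nonparametric part, [1] assumes $s=o(n^{1/3})$. The main obstacle is that a nonlinear estimating equation has a bias that can be of order $s/n$, which exceeds the standard error once $s\gg n^{1/2}$. For general Z-estimators, the jackknife can extend the range to about $n^{2/3}$ [13].

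We study the model of [4], in which the cumulative hazard of a subject with covariates $Z=(U,W)$ is
$$
\Lambda(t\mid Z)=\Lambda_0(t)\exp\{\beta^{*T}U+\eta^*(W)\}. \tag{1.1}
$$
The smoothness of $\eta^*$ is measured, as in [4], by an exponent $r$. We improve the two theorems of [4] in four respects.

1. The oracle property holds whenever $s\log d\le n/(\log n)^{\kappa}$, with $\kappa=\kappa(r)$, under a signal condition of optimal order.
2. It holds for every $r>1$, with no smoothness assumption on anything other than $\eta^*$. For $r\le1$, no estimator has it uniformly over the model.
3. The limiting variance accounts for the estimation of $\eta^*$. This corrects the variance stated in [4]; see Section 2.4.
4. The rate for $\eta^*$ is the same as if $\beta^*$ were known.

To our knowledge, the first result is new even for the ordinary Cox model.

Several ingredients come from earlier work. Removing bias by Taylor expansions with independently estimated factors underlies higher-order influence functions [15] and the estimators of smooth functionals in [11] and [2]. Reference [2] also organizes such corrections recursively and treats linear regression functionals in nearly linear dimension. Large sieves and balancing weights are known to replace smoothness of the covariate regression in linear problems [3, 7]. Our initial estimator is a nested case-control likelihood [6], and our stepwise search is a forward–backward method in the manner of [22]. The smoothness lower bound adapts the construction in [16]. The new element is a recursion that corrects the Cox equation to growing order while enlarging the sieve, as in a Nash–Moser iteration, and revising the selected set.

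Section 2 describes the equation (Section 2.1), the procedure (Section 2.2), the asymptotic results (Section 2.3) and related issues (Section 2.4). Section 3 discusses what remains open. Conditions and proofs are in the Appendix.

## 2. Method

Let $T$ and $T^c$ be the failure and censoring times, and let the study end at time 1. We observe $n$ independent copies of $O=(X,\Delta,Z)$, where $X=\min(T,T^c)$, $\Delta=1\{T\le T^c\}$ and $U\in\mathbb R^d$. Put $Y(t)=1\{X\ge t\}$ and $N(t)=\Delta 1\{X\le t\}$. The law of $O$ may change with $n$. Let $S$ be the support of $\beta^*$ and $s=|S|$.

Write $\eta^*=\sum_{\nu\ge1}a_\nu^*\phi_\nu$ in a given basis, and set
$$
x=(U,\phi_1(W),\phi_2(W),\dots),\qquad \theta^*=(\beta^*,a^*),\qquad R^*=e^{\theta^{*T}x}.
$$
For a constant $B\ge1$, we assume that $a^*$ belongs to
$$
\mathcal A=\Big\{a:\ \sum_{\nu\ge K}a_\nu^2\le BK^{-r}\ \text{ for all }K\ge1\Big\}.
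$$
In the usual bases this covers Sobolev balls of order $m_0$, with $r=2m_0$ in one variable and any $r<2m_0$ for tensor products.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L_p$ norm. A vector $v$ is identified with the function $v^Tx$ when it occurs in a product of functions, an exponential or an $L_p$ norm, or as the argument of an integral operator. Let $E(A,K)$ be the space of vectors $(\beta,a)$ with $\beta$ supported on $A$ and $a$ supported on $\{1,\dots,K\}$.

Fix $\gamma\in(0,1/16]$ with $2^\gamma/r\le1-4\gamma$, which is possible because $r>1$. Let $\omega\ge\log(2d)$ be a sequence tending to infinity. If $d\to\infty$, one may take $\omega=\log(2d)$. With a constant $C_1\ge1$, define
$$
\begin{gathered}
b=\lceil(\log n)^{1/\gamma}\rceil,\qquad \rho=b^{-10},\qquad \delta=\rho^{1/\gamma},\qquad \varepsilon_k=\delta^{k^\gamma},\\
K_k=\lceil(b/\varepsilon_{k+1})^{2/r}\rceil,\qquad \bar K=\lceil n^{(r+1)/(2r)}\rceil,\\
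\tau=C_1\sqrt{\omega/n},\qquad \bar s=\lfloor n\delta^{1/\gamma}/\omega\rfloor,\qquad \bar p=\lfloor\delta/\tau^2\rfloor .
\end{gathered}
$$
Let $L_0$ be the first $k\ge1$ with $\varepsilon_{k+1}\le\tau$, and let $L$ be the first $k\ge1$ with $\varepsilon_{k+1}\le n^{-1/2}$. Put $J=K_{L_0}$.

Set aside $b^2$ disjoint *blocks*, each consisting of $m=\lfloor n/b^3\rfloor$ disjoint pairs of subjects. The remaining $n\{1-o(1)\}$ subjects form the *main sample*. For a pair $(O,O')$, write $D=x-x'$. All computations use only the first $\bar K$ basis functions.

### 2.1. A pairwise estimating equation

**Step 1.** On the first block, minimize the average of $\Delta1\{X'\ge X\}\log(1+e^{-\theta^TD})$ over the convex set
$$
\Theta=\{(\beta,a):\ |\beta|\le B,\ \textstyle\sum_j|\beta_j|\le B\bar s^{1/2},\ a\in\mathcal A,\ a_\nu=0\text{ for }\nu>\bar K\}.
$$
Keep the $\bar s$ entries of $\beta$ that are largest in absolute value and the first $K_0$ entries of $a$. Call the result $\tilde\theta=(\tilde\beta,\tilde a)$, and put $\tilde R=e^{\tilde\theta^Tx}$.

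**Step 2.** Let $\hat s(t)$ be the average of $Y(t)\tilde R$ over the second block, and define
$$
\mu(O,O')=1\{\tilde R\le b,\ \tilde R'\le b\}\,\Delta\,1\{X'\ge X\}\,\tilde R'/\hat s(X).
$$
Let $\hat H$ be the average of $\mu DD^T/2$ over the third block.

For a function $h$ of the covariates, put
$$
\Psi h=E[\mu\,D\,h(Z')],
$$
with the first three blocks held fixed. Let $\Psi_lh$ be the corresponding average over a new block $l$. Let $\Psi_{\rm main}h$ be the average over all ordered pairs of distinct subjects in the main sample.

By (A.2) below, $\Psi e^{\theta^*-\tilde\theta}=0$ exactly. This equation is linear in the exponential and does not involve $\Lambda_0$. We solve it by iteration, replacing the exponential by a polynomial whose factors are estimated from separate blocks.

### 2.2. Estimation and variable selection

Given sets $A_1,A_2,\dots$, let $E_k=E(A_k,K_k)$. Let $G_k$ be the inverse of the restriction of $\hat H$ to $E_k$, extended by zero. Let $[\,\cdot\,]_\rho$ denote truncation to $[-\rho,\rho]$.

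For a string of new blocks numbered $1,2,\dots$, put $\hat\theta_0^{[l]}=\tilde\theta$ and $\hat u_i^{[l]}=\hat\theta_i^{[l]}-\hat\theta_{i-1}^{[l]}$, and define recursively
$$
\begin{aligned}
h_k^{[l]}&=\sum_{j\ge1}\frac1{j!}\sum_{i_1+\dots+i_j\le k-1}\hat u_{i_1}^{[l+1]}\,\hat u_{i_2}^{[l+1+i_1]}\cdots\hat u_{i_j}^{[l+1+i_1+\dots+i_{j-1}]},\\
\hat\Gamma_k^{[l]}&=\hat H\hat\theta_{k-1}^{[l+1]}+\Psi_{l+1}[h_k^{[l]}]_\rho,\\
\hat\theta_k^{[l]}&=G_k\big(\Psi_{l+1}1+\hat\Gamma_k^{[l]}\big).
\end{aligned} \tag{2.1}
$$
The indices $i_1,\dots,i_j$ are positive integers. By induction, $\hat\theta_k^{[l]}$ uses only blocks $l+1,\dots,l+k$. Hence the factors in each product use disjoint blocks. The correction $\hat\Gamma_k^{[l]}$ involves only the sets $A_1,\dots,A_{k-1}$.

**Step 3.** For $k=1,\dots,L_0$, compute $\hat\Gamma_k=\hat\Gamma_k^{[0]}$ from $k$ new blocks and set $\hat y_k=\Psi_{\rm main}1+\hat\Gamma_k$. For $|A|\le\bar p$, define
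$$
\mathcal C_k(A)=\min_{\theta\in E(A,J)}\{\theta^T\hat H\theta-2\hat y_k^T\theta\}+\tau^2|A|.
$$
Start at the support of $\tilde\beta$. Add or delete one index at a time, as long as some such move lowers $\mathcal C_k$ by at least $\tau^2/2$. Let $A_k$ be the terminal set.

**Step 4.** Put $\hat S=A_{L_0}$, and $A_k=\hat S$ for $L_0<k\le L$. Compute $\hat\Gamma_L$ from $L$ new blocks and set
$$
\hat\theta=(\hat\beta,\hat a)=G_L(\Psi_{\rm main}1+\hat\Gamma_L),\qquad \hat\eta_K=\sum_{\nu\le K}\hat a_\nu\phi_\nu .
$$

For large $n$ we have $L\le b$, so the $b^2$ blocks suffice. If a required inverse does not exist, set $\hat\theta=0$. This event has probability tending to zero.

### 2.3. Asymptotic results

All limits hold along any sequence of models satisfying conditions A1–A6 in the Appendix with fixed $B$ and $r$. The last of these conditions is
$$
1\le s\le\frac{n}{\omega(\log n)^\kappa},\qquad \min_{j\in S}|\beta_j^*|\ge C_2\tau, \tag{2.2}
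$$
where $\kappa=11\gamma^{-3}$. The constants $C_1$ and $C_2$ depend only on $B$ and $r$.

**Theorem 2.1.** *Let $r>1$ and assume A1–A6. For any sequence $1\le K\le n^{1/r}$,*
$$
\|\hat\eta_K-\eta^*\|_2^2=O_p\Big(K/n+\sum_{\nu>K}a_\nu^{*2}\Big).
$$
*In particular, $K=\lceil n^{1/(r+1)}\rceil$ gives the rate $O_p(n^{-r/(r+1)})$.*

The bound involves neither $s$ nor $d$. Without a signal condition, a sparse estimation term is unavoidable even in partially linear regression [21]. For tensor product spaces of order $m_0$ in $q_0$ variables, the best $K$ gives the rate $\{(\log n)^{q_0-1}/n\}^{2m_0/(2m_0+1)}$ of [14]. This removes the loss in the exponent in [4].

Let $s^*(t)=E[Y(t)R^*]$ and $e(t)=E[Y(t)R^*x]/s^*(t)$. The information operator is
$$
H=\int_0^1E\big[Y(t)R^*\{x-e(t)\}\{x-e(t)\}^T\big]\,d\Lambda_0(t).
$$
Let $H_E$ and $H_\infty$ be its restrictions to $E=E(S,K_L)$ and to $E(S,\infty)$. The $S\times S$ block of $H_\infty^{-1}$ is $I_S^{-1}$, where $I_S$ is the efficient information for $\beta_S^*$ when $S$ is known and $\eta^*$ and $\Lambda_0$ are unknown.

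**Theorem 2.2.** *Let $r>1$ and assume A1–A6. Let $\ell=\ell_n$ be any unit vector supported on $S$, and put $V_n=\ell^TH_E^{-1}\ell$.*

(i) *$P(\hat S=S)\to1$ and $|\hat\beta-\beta^*|^2=O_p(s/n)$.*

(ii) *$V_n$ is bounded away from zero and infinity, $\ell^TG_L\ell/V_n\to1$ in probability, and*
$$
\sqrt{n/V_n}\;\ell^T(\hat\beta-\beta^*)\to N(0,1).
$$

(iii) *Let $a^\ell$ be the $a$-part of the least favorable direction $H_\infty^{-1}\ell$. Then, for a constant $C=C(B,r)$,*
$$
0\le\ell^TI_S^{-1}\ell-V_n\le C\sum_{\nu>n^{1/r}}(a^\ell_\nu)^2 .
$$
*In particular, if $S$ and the law of $(X,\Delta,U_S,W)$ do not change with $n$, then $\sqrt n(\hat\beta_S-\beta_S^*)\to N(0,I_S^{-1})$.*

The hypotheses are close to necessary. Since $|\beta^*|\le B$, the signal condition by itself forces $s\omega=O(n)$. So (2.2) covers the entire possible range of sparsity up to the factor $(\log n)^\kappa$. The next theorem deals with the other two hypotheses.

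**Theorem 2.3.** *Let $W$ be uniform on $[0,1]$, let $\phi_\nu$ be the nonconstant Walsh functions, and let $B=10$. Let $\mathcal P_r$ be the class of models satisfying A1–A5 with exponent $r$, $d=1$ and $\beta^*\in[1/2,1]$.*

(i) *If $r\le1$, no estimator satisfies $\sqrt{n/V_n}(\hat\beta-\beta^*)\to N(0,1)$ along every sequence in $\mathcal P_r$ with uniformly bounded $V_n$, even if $V_n$ may depend on the model.*

(ii) *If $1/2<r<1$, there is $c>0$ such that, for large $n$,*
$$
\inf_{\hat\beta}\sup_{\mathcal P_r}P\big(|\hat\beta-\beta^*|\ge cn^{-r/(r+1)}\big)\ge1/4.
$$
*Hence uniform root-$n$ consistency is impossible for every $r<1$.*

(iii) *There is $c>0$ with the following property. If $d\to\infty$ and $\log d\le n$, no selector is uniformly consistent over the models satisfying A1–A5 with $s=1$ and $|\beta^*|=c\sqrt{(\log d)/n}$.*

### 2.4. Miscellaneous issues

**2.4.1. Standard errors.** By Theorem 2.2(ii), $(\ell^TG_L\ell/n)^{1/2}$ is a valid standard error.

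For fixed nonzero coefficients and the SCAD penalty, Theorem 2.2 of [4] gives the limiting covariance $(H_{SS})^{-1}$, which is the bound for *known* $\eta^*$. It differs from $I_S^{-1}$ whenever the block of $H$ linking $U_S$ to the basis functions is nonzero, and it cannot then be valid throughout the model. To see this, restrict $\eta^*$ to multiples of one basis function linked to $U_S$. This is an ordinary Cox model. The stated covariance would be superefficient on an open set of parameters, contrary to the almost everywhere convolution theorem ([19], Theorem 8.9).

**2.4.2. Tuning and computation.** The tuning parameters depend on $(n,d,r,B)$ and the choice of $\omega$, but not on $s$. Step 1 is a convex program. The sums in (2.1) can be evaluated by recursion on $j$ and on the partial sum of the indices. With probability tending to one, each search in Step 3 stops within $n$ moves.

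## 3. Discussion

The oracle property in model (1.1) is attainable at the sharp smoothness threshold, at the optimal order of signal strength, and within a polylogarithmic factor of the maximal sparsity. The natural final statement would replace the first inequality in (2.2) by $s\omega=o(n)$. We have neither proved nor disproved it.

Our exponent $\kappa$ is very large and has not been optimized. The procedure therefore shows what is attainable asymptotically and is not a proposal for moderate samples. The results concern this procedure and not the SCAD estimator. Conditions A3 and A4 involve all $d$ covariates, whereas some earlier high-dimensional results restrict only submatrices of the design. For fixed $d$, they follow from the assumptions of [4].

## Appendix: Proofs

We use the following conditions.

- **A1.** $|\beta^*|\le B$ and $a^*\in\mathcal A$.
- **A2.** $\sum_{\nu\le K}\phi_\nu(w)^2\le BK$ for all $w$ and $K$, and $E\{\sum_\nu a_\nu\phi_\nu(W)\}^2\le B|a|^2$ for all $a$.
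- **A3.** $E[\exp\{(u^TU)^2/B^2\}\mid W]\le2$ for every unit $u\in\mathbb R^d$.
- **A4.** $\operatorname{Var}(v^Tx)\ge|v|^2/B$ for all $v$.
- **A5.** $T$ and $T^c\le1$ are independent given $Z$, and $P(T^c=1\mid Z)\ge1/B$. The function $\Lambda_0$ is continuous, with $1/B\le\Lambda_0(1)\le B$.
- **A6.** Condition (2.2) holds.

A1 is the only smoothness condition. A2 holds for bounded orthonormal bases and for wavelets when $W$ has a bounded density. A3 allows an unbounded linear predictor. A4 is a quantitative identifiability condition, and A5 is the usual follow-up condition.

Below, $c$ and $C$ are positive constants depending only on $(B,r)$, and $n$ is large. Put $Q=b^2$. Let $g_v(W)$ be the part of $v^Tx$ that involves the basis functions. Call $v$ *sparse* if it lies in some $E(A,\bar K)$ with $|A|\le2\bar p$. Let $\theta^\circ$ be $\theta^*$ truncated after $\bar K$ basis functions, and put $u^\circ=\theta^\circ-\tilde\theta$.

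Besides symmetrization, contraction and net arguments [20], we use three standard facts.

- *Bernstein's inequality.* If $E|F|^j\le Cj!M^{j-2}$ for all $j\ge2$, an average of $m$ independent copies of $F$ is within $C'(\sqrt{q/m}+Mq/m)$ of its mean with probability at least $1-2e^{-q}$. The same bound holds for a U-statistic of order two with kernel $F$ based on $2m$ subjects [8].
- *Matrix Bernstein inequality* [18]. Consider $m$ i.i.d. positive semidefinite $K\times K$ matrices with norm at most $M$ and mean of norm at most $C$. If $M\log(2K)\le m$, their average has expected deviation at most $C'\sqrt{M\log(2K)/m}$ in operator norm.
- *Hoeffding's decomposition* ([19], Chapter 12). A U-statistic of order two based on $n$ subjects has variance at most $CEF^2/n$. It differs from its Hájek projection by a term of variance at most $CEF^2/n^2$.

The tuning parameters satisfy $s\le\bar s$, $\delta\le\rho^{16}$, $L_0\le L\le b$ and, for $1\le k\le L$,
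$$
\begin{gathered}
\varepsilon_{k+1}\ge\rho\varepsilon_k\ge\rho n^{-1/2},\qquad K_k^{1/2}\varepsilon_k\le2b\varepsilon_k^{4\gamma}\le2b\rho^4,\\
n^{1/r}\le K_L\le\bar K,\qquad J\tau^2\le\delta .
\end{gathered} \tag{A.1}
$$
The first line uses $(k+1)^\gamma\le k^\gamma+\gamma$ and $(k+1)^\gamma/r\le(1-4\gamma)k^\gamma$. For the last inequality, note that $\tau^2\le C_1^2\delta^{1/\gamma}$ and $\varepsilon_{L_0+1}\ge\rho\tau$. Therefore $J\tau^2\le2b^2\rho^{-2}\tau^{8\gamma}\le\delta$.

Since $N$ has compensator $\int YR^*d\Lambda_0$, for functions $f$ and $F$ we have
$$
E[\Delta1\{X'\ge X\}R^{*\prime}f(X)F(Z,Z')]=\int E[Y(t)Y'(t)R^*R^{*\prime}F(Z,Z')]f(t)\,d\Lambda_0(t). \tag{A.2}
$$
This vanishes when $F$ is antisymmetric. Let $\mu^*$ be $\mu$ with the factor $\tilde R'$ replaced by $R^{*\prime}$, keeping the indicators. Let $\mu_0=\Delta1\{X'\ge X\}R^{*\prime}/s^*(X)$. Then $E[\mu^*F]=0$ for antisymmetric $F$, and $H=E[\mu_0DD^T]/2$.

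**Lemma A.1.**

(a) *For $a\in\mathcal A$, the function $\sum_\nu a_\nu\phi_\nu$ is bounded by $C$, and $\|\sum_{\nu>K}a_\nu\phi_\nu\|_\infty\le CK^{(1-r)/2}$. For $\theta=\theta^*$ or $\theta\in\Theta$, each fixed conditional moment of $e^{|\theta^Tx|}$ given $W$ is bounded.*

(b) *$\|v\|_Q\le Cb|v|+\|g_v\|_Q$. If $\Xi$ is a function of a pair and $E(\Xi^4\mid W,W')\le\vartheta^4$, then $\|\Xi\,v^Tx\|_2+\|\Xi\,v^Tx'\|_2\le C\vartheta|v|$.*

(c) *If $v$ involves at most the first $\bar K$ basis functions and $j\le b$, then $\|vh_1\cdots h_j\|_2\le C|v|\prod_i\|h_i\|_Q$.*

(d) *There is $M=M(B,r)$ such that, for $|\beta|\le B$, the event $\Omega$ on which $|\beta^TU|$, $|\beta^TU'|$, $|\beta^{*T}U|$ and $|\beta^{*T}U'|$ are all at most $M$ satisfies $E[1_\Omega(v^TD)^2]\ge|v|^2/B$.*

*Proof.* For (a), apply the Cauchy–Schwarz inequality and A2 on dyadic ranges of $\nu$, and then use A3. Condition A3 also gives
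$$
\{E(|v^Tx|^p\mid W)\}^{1/p}\le C\sqrt p\,|v|+|g_v(W)|,\qquad p\ge2. \tag{A.3}
$$
This and the conditional Cauchy–Schwarz inequality give (b).

For (c), apply Hölder's inequality with exponent $p=2+5/b$ on $v$. We have $\|v\|_p\le C|v|$ because $\|g_v\|_2\le C|v|$, $\|g_v\|_\infty\le C\bar K^{1/2}|v|$ and $n^{1/b}=O(1)$.

For (d), A4 gives $E(v^TD)^2\ge2|v|^2/B$. Apply (b) to $\Xi=1_{\Omega^c}$, for which $\vartheta\to0$ uniformly as $M\to\infty$. ∎

On $\Omega$, the quantities $R^*$ and $P(X\ge1\mid Z)$, and their primed versions, are bounded above and below by positive constants. Together with (A.2) and Lemma A.1(b), (d), this gives
$$
c\le s^*(t)\le C,\qquad c|v|^2\le v^THv\le C|v|^2. \tag{A.4}
$$

**Lemma A.2.** *With probability tending to one, the first three blocks are such that the following hold.*

(a) *$|u^\circ|\le\delta$ and $\|g_{u^\circ}\|_\infty\le Cb\rho^4$.*

(b) *$\mu\le Cb$, $E(\mu^4\mid W,W')\le C$, and $E\{(\mu-\mu_0)^4\mid W,W'\}=o(1)$ uniformly. In particular, $|v^T\Psi h|\le C|v|\,\|h\|_2$.*

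(c) *Uniformly over sparse unit vectors $v$ and $v'$, we have $|v^T(\hat H+\Psi)v'|\le\rho^3$ and $v^T(\hat H-H)v'=o(1)$.*

*Proof.* (a) By (A.2) and symmetrization in the pair, the population criterion of Step 1 is
$$
\tfrac12\int E\big[Y(t)Y'(t)\{R^*\log(1+e^{-\theta^TD})+R^{*\prime}\log(1+e^{\theta^TD})\}\big]\,d\Lambda_0(t).
$$
The expression in braces is convex in $\theta^TD$ and is minimized at $\theta^{*T}D$. On $\Omega$, its second derivative between these two points is at least $c$. By Lemma A.1(d), the excess risk of $\theta\in\Theta$ is at least $c|\theta-\theta^*|^2$.

The loss is 1-Lipschitz in $\theta^TD$. Hence $\theta^\circ\in\Theta$ has excess risk at most $C\bar K^{-r/2}$. By symmetrization and contraction, the expected supremum over $\Theta$ of the empirical process, centered at $\theta=0$, is at most
$$
C\{\sqrt{\bar s\omega/m}+\sqrt{\bar K/m}\}=o(\delta^2).
$$
The minimizer is thus within $o_p(\delta)$ of $\theta^\circ$. Keeping the $\bar s$ largest coordinates at most doubles the error in $\beta$. Truncating at $K_0$ adds at most $CK_0^{-r/2}\le C\delta/b$. So $|u^\circ|\le\delta$, and
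$$
\|g_{u^\circ}\|_\infty\le CK_0^{1/2}\delta+CK_0^{(1-r)/2}\le Cb\delta^{1-1/r}\le Cb\rho^4 .
$$

(b) Part (a), Lemma A.1(a) and (A.3) give
$$
E(|\tilde R-R^*|^4\mid W)^{1/4}\le Cb\rho^4. \tag{A.5}
$$
The functions $Y(t)\tilde R$, indexed by $t$, form a VC class whose envelope is bounded in $L_2$. Hence $\sup_t|\hat s(t)-s^*(t)|=o_p(1)$. Also $P(\tilde R>b\mid W)\le C/b$. The claims follow from (A.4) and Lemma A.1(a), (b).

(c) Put $\bar H=E[\mu DD^T]/2$. We bound the three blocks of $\hat H-\bar H$ over sparse unit vectors. The $U$-parts of these vectors have a $1/4$-net of size at most $e^{C\bar p\omega}$.

- In the $(U,U)$ block, the summands are subexponential with norm at most $Cb$. Bernstein's inequality and the net give $O_p(b\sqrt{\bar p\omega/m})$.
- In the $(W,W)$ block, the matrix Bernstein inequality gives $O_p(\sqrt{b\bar K\log n/m})$. It also shows that the unweighted empirical Gram matrix of the differences $\phi(W)-\phi(W')$ has bounded expected norm.
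- In the mixed block, symmetrize with random signs and condition on all the $W$'s. The signed variables $\mu\,u^T(U-U')$ are then independent, centered and sub-Gaussian with norm at most $Cb$. Nets in both arguments and the Gram matrix bound give an expected supremum of at most $Cb\sqrt{(\bar p\omega+\bar K)/m}$.

Each bound is $O_p(b^3\delta^{1/2})=o_p(\rho^3)$. Next,
$$
v^T(\bar H+\Psi)v'=\tfrac12E[\mu\,(v^TD)\,v'^T(x+x')].
$$
The factor multiplying $\mu$ is antisymmetric, so $\mu$ may be replaced by $\mu-\mu^*$. By (A.5) and Lemma A.1(b), the expression is at most $Cb\rho^4$ in absolute value. Finally, $v^T(\bar H-H)v'=o(1)$ by (b). ∎

From now on we condition on the first three blocks and assume the conclusions of Lemma A.2. In particular, $c|v|^2\le v^T\hat Hv\le C|v|^2$ for sparse $v$.

**Lemma A.3.** *Let $v$ be a unit vector involving at most the first $K$ basis functions. Let $|h|\le1$, $q\ge1$ and $b^2Kq\le m$. Each of the inequalities*
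$$
|v^T(\Psi_l-\Psi)h|\le C\sqrt{q/m},\qquad |v^T(\Psi_{\rm main}-\Psi)h|\le C\sqrt{q/n}
$$
*holds with probability at least $1-2e^{-q}$.*

*Proof.* By Lemma A.2(b), (A.3) and $\|g_v\|_\infty\le CK^{1/2}$,
$$
E|\mu\,v^TD|^j\le(Cb)^{j-2}E[\mu^2|v^TD|^j]\le Cj!\,(CbK^{1/2})^{j-2}.
$$
Now apply Bernstein's inequality. ∎

We next study the population version of (2.1). Given the sets $A_k$, put $\theta_0=\tilde\theta$ and $u_i=\theta_i-\theta_{i-1}$, and define
$$
\begin{gathered}
P_k=\sum_{j\ge1}\frac1{j!}\sum_{i_1+\dots+i_j\le k-1}u_{i_1}\cdots u_{i_j},\qquad \Gamma_k=\hat H\theta_{k-1}+\Psi P_k,\\
y_k=\Psi1+\Gamma_k,\qquad \theta_k=G_ky_k .
\end{gathered}
$$
Call $A_i$ *good* if $|A_i|\le\bar p$ and $|\beta^*_{S\setminus A_i}|\le\varepsilon_{i+1}/\sqrt b$.

**Lemma A.4.** *Let $k\le L$ and let $A_1,\dots,A_{k-1}$ be good. Then $\|u_i\|_Q\le Cb\varepsilon_i^{4\gamma}$ for $i<k$, and*
$$
|v^T(y_k-\hat H\theta^\circ)|\le\varepsilon_{k+1}|v|/b\qquad\text{for sparse }v. \tag{A.6}
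$$
*If $A_k$ is also good, then $|\theta_k-\theta^\circ|\le C\varepsilon_{k+1}/\sqrt b\le\varepsilon_{k+1}$.*

*Proof.* We use induction on $k$. We have $|\theta_i-\theta^\circ|\le\varepsilon_{i+1}$ for $0\le i<k$, where the case $i=0$ is Lemma A.2(a). Thus $|u_i|\le2\varepsilon_i$. The bound on $\|u_i\|_Q$ follows from Lemma A.1(b), A2 and (A.1).

Put $w=\theta_{k-1}-\tilde\theta=\sum_{i<k}u_i$. Then $\|w\|_Q+\|u^\circ\|_Q\le Cb^2\rho^4$ and $|w-u^\circ|\le\varepsilon_k$. We can write
$$
y_k-\hat H\theta^\circ=(\hat H+\Psi)(w-u^\circ)+\Psi e^{u^\circ}+\Psi(\mathcal R_1+\mathcal R_2+\mathcal R_3),
$$
where
$$
\mathcal R_1=P_k-\sum_{j=1}^b\frac{w^j}{j!},\qquad \mathcal R_2=\sum_{j=2}^b\frac{w^j-(u^\circ)^j}{j!},\qquad \mathcal R_3=-\sum_{j>b}\frac{(u^\circ)^j}{j!}.
$$
Test this identity against a sparse unit vector $v$. The first term contributes at most $\rho^3\varepsilon_k\le\rho^2\varepsilon_{k+1}$. Since $E[\mu^*D]=0$, the second term equals $E[\mu^*D\{e^{(\theta^\circ-\theta^*)^Tx'}-1\}]$. It contributes at most $C\bar K^{-r/2}\le Cn^{-(r+1)/4}$.

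Lemma A.1(c) gives $\|\mathcal R_2\|_2\le Cb^2\rho^4\varepsilon_k\le Cb^2\rho^3\varepsilon_{k+1}$. Taylor's formula gives
$$
\|\mathcal R_3\|_2\le\|u^\circ\|_Q^{b+1}\|e^{|u^\circ|}\|_4\le n^{-2}.
$$

The remainder $\mathcal R_1$ consists of the products $u_{i_1}\cdots u_{i_j}$ with $2\le j\le b$, all indices below $k$, and $i_1+\dots+i_j\ge k$. Reorder such a product so that $i_1$ is the largest index. Repeated use of $(y+z)^\gamma\le y^\gamma+\gamma z^\gamma$, valid for $y\ge z>0$, gives
$$
(k+1)^\gamma\le i_1^\gamma+\gamma(i_2^\gamma+\dots+i_j^\gamma)+\gamma .
$$
Equivalently, $\varepsilon_{i_1}(\varepsilon_{i_2}\cdots\varepsilon_{i_j})^\gamma\le\varepsilon_{k+1}/\rho$. By Lemma A.1(c), the product has $L_2$ norm at most
$$
C\varepsilon_{i_1}\prod_{l=2}^j(Cb\varepsilon_{i_l}^{4\gamma})\le C\rho^{-1}\varepsilon_{k+1}(Cb\rho^3)^{j-1}.
$$
There are at most $b^j$ products of length $j$, so $\|\mathcal R_1\|_2\le Cb^3\rho^2\varepsilon_{k+1}$. Since $\rho=b^{-10}$ and $\varepsilon_{k+1}\ge\rho n^{-1/2}$, these bounds prove (A.6).

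Finally, let $\theta'$ be the coordinate projection of $\theta^\circ$ on $E_k$. Then
$$
\theta_k-\theta'=G_k(y_k-\hat H\theta^\circ)+G_k\hat H(\theta^\circ-\theta').
$$
If $A_k$ is good, then $|\theta^\circ-\theta'|\le\varepsilon_{k+1}/\sqrt b+CK_k^{-r/2}\le C\varepsilon_{k+1}/\sqrt b$. The last claim follows. The constants do not grow with $k$, because the induction uses only the bound $|\theta_i-\theta^\circ|\le\varepsilon_{i+1}$. ∎

The next lemma shows that the random recursion follows the population recursion in each fixed direction, with no factor for the dimension.

**Lemma A.5.** *Let $k\le L$, $K_k\le K\le\bar K$, $q\ge b^5$ and $(\bar p+K)q\le b^6\delta n$. Put $\sigma=b^3\sqrt{q/n}$ and $\pi_k=n^{2kQ}e^{-q}$, so that $\pi_k\le e^{b^4-q}$. Let $A_1,\dots,A_{k-1}$ be fixed good sets. For each sparse unit $v$ involving at most the first $K$ basis functions,*
$$
P\{|v^T(\hat\Gamma_k^{[l]}-\Gamma_k)|>\rho\sigma\}\le\pi_k. \tag{A.7}
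$$
*If $A_k$ is also fixed and good, then for every $v$,*
$$
P\{|v^T(\hat\theta_k^{[l]}-\theta_k)|>\sigma|v|\}\le\pi_k. \tag{A.8}
$$

*Proof.* The assumptions imply $\sigma(\bar p+K)^{1/2}\le\rho^4$ and $b^2Kq\le m$. Suppose that (A.8) holds at all levels below $k$. It is trivial at level zero.

We first bound the factors. Let $1\le i<k$ and $\xi=\hat\theta_i^{[l]}-\theta_i\in E_i$. Applying (A.8) to each coordinate gives $|\xi|\le\rho^4$, except with probability $n\pi_{k-1}$. Applying it to $(0,\phi_1(w),\dots,\phi_{K_i}(w))$ gives $P\{|g_\xi(w)|>C\rho^4\}\le\pi_{k-1}$ for every $w$. By Fubini's theorem and Markov's inequality, the set of exceptional $w$ has measure at most $n^{-Q}$ under the law of $W$, except with probability $n^Q\pi_{k-1}$. On that set, $|g_\xi|\le CK^{1/2}\rho^4$. Hence $\|g_\xi\|_Q\le C\rho^4$. Lemmas A.1(b) and A.4 now give
$$
\|\hat u_i^{[l]}\|_Q\le Cb\rho^4, \tag{A.9}
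$$
except with probability $4n^Q\pi_{k-1}$. The event (A.9) depends only on the blocks used by $\hat u_i^{[l]}$. At most $b^2$ such factors occur in $h=h_k^{[l]}$.

The terms with $j=1$ in $h$ sum to $\hat\theta_{k-1}^{[l+1]}-\tilde\theta$. Let $h^{\ge2}$ and $P_k^{\ge2}$ denote the sums over $j\ge2$. Then
$$
\begin{aligned}
\hat\Gamma_k^{[l]}-\Gamma_k={}&(\hat H+\Psi)(\hat\theta_{k-1}^{[l+1]}-\theta_{k-1})+\Psi(h^{\ge2}-P_k^{\ge2})\\
&+\Psi([h]_\rho-h)+(\Psi_{l+1}-\Psi)[h]_\rho .
\end{aligned}
$$
We test the four terms against $v$.

The first is a fixed linear functional of $\hat\theta_{k-1}^{[l+1]}-\theta_{k-1}$, with norm at most $\rho^3$ on $E_{k-1}$. It is at most $\rho^3\sigma$, except with probability $\pi_{k-1}$.

In the second, telescope each difference of products of length $j$ into $j$ terms of the form $(\hat u_i-u_i)F$. Here $F$ is a product of $j-1$ factors, each of which is deterministic or uses blocks not used by $\hat u_i$. Condition on these factors. When they satisfy (A.9), Lemmas A.1(c) and A.2(b) show that the functional $u\mapsto v^T\Psi(uF)$ has norm at most $C(Cb\rho^4)^{j-1}$. By independence and (A.8), its value at $\hat u_i-u_i$ is at most $2\sigma$ times this norm, except with probability $2\pi_{k-1}$. There are at most $b2^b$ terms in all, and their sum is at most
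$$
C\sigma\sum_{j\ge2}b^j(Cb\rho^4)^{j-1}\le Cb^3\rho^4\sigma .
$$

For the third, (A.9) and Hölder's inequality give $\|h\|_b\le\sum_{j\ge1}(Cb^2\rho^4)^j\le\rho^3$. Since $|h-[h]_\rho|\le\rho(|h|/\rho)^{b/2}$, we obtain $\|h-[h]_\rho\|_2\le\rho^b\le n^{-2}$.

For the fourth, $h$ is independent of block $l+1$. Lemma A.3 gives the bound $C\rho\sqrt{q/m}\le C\rho\sigma/b$, except with probability $2e^{-q}$.

The four bounds sum to at most $\rho\sigma$. The exceptional probabilities sum to at most $n^{2Q}\pi_{k-1}/2$. This proves (A.7) with $\pi_k/2$ in place of $\pi_k$.

For (A.8), write
$$
\hat\theta_k^{[l]}-\theta_k=G_k\{(\Psi_{l+1}-\Psi)1+\hat\Gamma_k^{[l]}-\Gamma_k\}.
$$
Apply Lemma A.3 and the bound just proved in the direction $G_kv$, whose norm is at most $C|v|$. The result is at most $C(\sigma/b+\rho\sigma)|v|\le\sigma|v|$. ∎

**Proof of Theorems 2.1 and 2.2.** The proof has three steps. We show that the selected sets are good, derive a linear expansion, and identify its limit.

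*Step 1 (Selection).* Let $F$ index the first $J$ basis functions. For $u\in\mathbb R^d$, put
$$
\Pi u=(u,-\hat H_{FF}^{-1}\hat H_{FU}u),\qquad \Sigma=\Pi^T\hat H\Pi .
$$
If $u$ has at most $2\bar p$ nonzero entries, then $|u|\le|\Pi u|\le C|u|$ and $c|u|^2\le u^T\Sigma u\le C|u|^2$.

Fix $k\le L_0$ and suppose that $A_1,\dots,A_{k-1}$ are good. Put $z=\Pi^T\hat y_k$. After minimizing over the coordinates in $F$, the criterion $\mathcal C_k(A)$ equals, up to a constant,
$$
\min_{\operatorname{supp}\beta\subset A}(\beta^T\Sigma\beta-2z^T\beta)+\tau^2|A|.
$$
The matrix $\Pi^T\hat H$ annihilates vectors supported on $F$. The tail of $a^*$ beyond $J$ has norm at most $C\varepsilon_{k+1}/b$. So (A.6) gives
$$
z=\Sigma\beta^*+\xi+f,\qquad \xi=\Pi^T\{(\Psi_{\rm main}-\Psi)1+\hat\Gamma_k-\Gamma_k\},
$$
where $|f^Tu|\le\alpha|u|$ for all $u$ with at most $2\bar p$ nonzero entries, and $\alpha=C\varepsilon_{k+1}/b$.

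Define $\beta^{\rm or}$ by $\beta_S^{\rm or}=\beta_S^*+\Sigma_{SS}^{-1}\xi_S$ and $\beta^{\rm or}_{S^c}=0$. Put $\zeta=\xi-\Sigma(\beta^{\rm or}-\beta^*)$, so that $\zeta_S=0$. Consider the $d$ numbers $\beta_j^{\rm or}-\beta_j^*$ for $j\in S$ and $\zeta_j$ for $j\notin S$. They are inner products of $(\Psi_{\rm main}-\Psi)1+\hat\Gamma_k-\Gamma_k$ with $d$ sparse vectors. These vectors have norm at most $C$, involve only $J$ basis functions, and depend only on $\hat H$ and $S$. In particular, they do not depend on $k$.

Apply Lemma A.3 once to the main sample, with $K=J$ and $q=2\omega$. At each stage, condition on the main sample and all earlier blocks, and apply Lemma A.5 with $K=J$ and $q=b^5+\omega$. The hypotheses of both lemmas follow from (A.1), and $\rho\sigma=o(\sqrt{\omega/n})$. Outside an event of total probability at most $2de^{-2\omega}+Le^{b^4-b^5}=o(1)$, we obtain
$$
\max_j|\beta_j^{\rm or}-\beta_j^*|\le t,\qquad \max_j|\zeta_j|\le t,\qquad t=C_0\sqrt{\omega/n},
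$$
at every stage whose predecessors are good. The constant $C_0$ depends only on $(B,r)$.

Put $h=\beta-\beta^{\rm or}$. Up to a further constant, the quadratic being minimized is $h^T\Sigma h-2(\zeta+f)^Th$. If $\beta$ is supported on $A$, then
$$
|(\zeta+f)^Th|\le(t|A\setminus S|^{1/2}+\alpha)|h|.
$$
Take $C_1/C_0$ large. With this normalization, $\mathcal C_k(A)\ge\tau^2|A|/2-C\alpha^2$. At the starting set, $\mathcal C_k\le C\delta^2$, because $|\tilde\beta-\beta^{\rm or}|\le2\delta$ and $\tau^2\bar s\le\delta^2$. Hence every visited set has at most $C\delta^2/\tau^2<\bar p-1$ elements, and there are at most $C\delta^2/\tau^2\le n$ moves.

Let $A=A_k$, let $\beta$ now be the minimizer on $A$, and put $g=z-\Sigma\beta$. Then $g_A=0$. Adding $j\notin A$ lowers the quadratic by at least $g_j^2/\Sigma_{jj}$. Deleting $j\in A$ raises it by at most $\Sigma_{jj}\beta_j^2$. The stopping rule therefore gives
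$$
|g_j|\le C\tau\quad(j\notin A),\qquad |\beta_j|\ge c\tau\quad(j\in A).
$$
Since $\Sigma h=\zeta+f-g$ and $h$ is supported on $A\cup S$,
$$
c|h|\le t|A\setminus S|^{1/2}+\alpha+C\tau|S\setminus A|^{1/2}. \tag{A.10}
$$
On the other hand, provided $C_2\tau\ge2t$,
$$
|h|^2\ge c\tau^2|A\setminus S|+\tfrac14|\beta^*_{S\setminus A}|^2,\qquad |\beta^*_{S\setminus A}|^2\ge C_2^2\tau^2|S\setminus A|. \tag{A.11}
$$
By (A.11), the first and last terms on the right of (A.10) sum to at most $C(C_0/C_1+1/C_2)|h|$. Fix $C_1$ and $C_2$ large enough that they can be absorbed on the left. Then $|h|\le C\alpha$, and (A.11) yields
$$
|\beta^*_{S\setminus A_k}|\le C\varepsilon_{k+1}/b,\qquad \tau^2|A_k\triangle S|\le C\varepsilon_{k+1}^2/b^2 .
$$
Thus $A_k$ is good, and the induction continues. At $k=L_0$ we have $\varepsilon_{k+1}\le\tau$, so $|A_k\triangle S|<1$. Therefore, with probability tending to one, $\hat S=S$ and all the sets $A_1,\dots,A_L$ are good.

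*Step 2 (Linear expansion).* Let $G$ be the inverse of $\hat H$ on $E=E(S,K_L)$. It depends only on the first three blocks. On the event of Step 1, $G_L=G$ and
$$
\hat\theta-\theta^\circ=G(\Psi_{\rm main}-\Psi)1+G(\hat\Gamma_L-\Gamma_L)+(\theta_L-\theta^\circ).
$$
By Lemma A.4, the last term has norm at most $C(nb)^{-1/2}$. Apply Lemma A.5 with $K=K_L$ and $q=b^5$. In any fixed unit direction, the middle term is at most $C\rho b^{11/2}n^{-1/2}=o(n^{-1/2})$, except with probability $e^{b^4-b^5}$. A union bound makes this hold simultaneously for $\ell$ and all coordinate directions of $E$.

Each coordinate of the first term is a centered U-statistic with variance at most $C/n$, by Lemmas A.1(b) and A.2(b). Summing over coordinates and using Markov's inequality gives
$$
|\hat\beta-\beta^*|^2=O_p(s/n),\qquad \sum_{\nu\le K}(\hat a_\nu-a_\nu^*)^2=O_p(K/n)\quad(K\le K_L).
$$
With A2, this proves Theorem 2.1 and Theorem 2.2(i).

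*Step 3 (Normality and efficiency).* By Lemma A.2(c) and (A.4), $G-H_E^{-1}\to0$ in operator norm, and $c\le V_n\le C$. Hence $\ell^TG_L\ell/V_n\to1$ in probability.

Put $v_0=H_E^{-1}\ell$ and $F_0(O,O')=\mu_0v_0^TD$. By Lemmas A.1(b) and A.2(b), the kernel $\mu(G\ell)^TD$ differs from $F_0$ by $o(1)$ in $L_2$. Its centered U-statistic therefore differs from that of $F_0$ by $o_p(n^{-1/2})$.

The kernel $F_0$ has mean zero by (A.2). Direct conditioning gives
$$
\begin{aligned}
&E[F_0(O,O')\mid O]+E[F_0(O',O)\mid O]\\
&\qquad=\int v_0^T\{x-e(t)\}\{dN(t)-Y(t)R^*d\Lambda_0(t)\}.
\end{aligned}
$$
This martingale integral has variance $v_0^THv_0=V_n$. Its fourth moment is at most $16EF_0^4\le C\bar K=o(n)$, by (A.3) and A2. Hoeffding's decomposition and Lyapunov's theorem now prove (ii).

For (iii), put $v_\infty=H_\infty^{-1}\ell$. Completing the square gives
$$
V_n=\max_{v\in E}(2\ell^Tv-v^THv)=\ell^Tv_\infty-\min_{v\in E}(v-v_\infty)^TH(v-v_\infty).
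$$
Here $\ell^Tv_\infty=\ell^TI_S^{-1}\ell$. The minimum is bounded by truncating $v_\infty$ at $K_L\ge n^{1/r}$ and using (A.4). If $S$, $\ell$ and the law of $(X,\Delta,U_S,W)$ are fixed, then $a^\ell$ is a fixed square summable sequence, so its tail tends to zero. The Cramér–Wold device completes the proof. ∎

**Proof of Theorem 2.3.** Take $T^c=1$. Divide $[0,1]$ into $K$ equal cells, where $K$ is a power of two, and put $h=K^{-r/2}$. Give the cells independent uniform signs, and let $\varsigma(w)$ be the sign of the cell containing $w$. Let $U\in\{-1,1\}$ satisfy $E(U\mid W)=\varsigma(W)/2$. Consider the two hazards
$$
e^{U}\qquad\text{and}\qquad e^{U+\psi},\qquad \psi=h\{\varsigma(W)-U/2\}.
$$
The first has $\beta^*=1$ and $\eta^*=0$. The second has $\beta^*=1-h/2$, and its $\eta^*$ is $h\varsigma$ minus its mean, the mean being absorbed in $\Lambda_0$. This function lies in the span of $\phi_1,\dots,\phi_{K-1}$ and has squared norm at most $K^{-r}$, so A1 holds. Condition A4 follows from
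$$
\operatorname{Var}\Big(\beta U+\sum_\nu a_\nu\phi_\nu\Big)\ge\tfrac34\beta^2+(|a|-|\beta|/2)_+^2\ge\tfrac12(\beta^2+|a|^2).
$$
The remaining conditions are immediate.

Let $P_0$ and $P_1$ be the laws of the sample under the two hazards, averaged over the signs. The covariates have the same law under both, and we condition on them. The signs of different cells remain independent.

The likelihood ratio of one subject is $\mathcal L(\psi)=\exp\{\psi\Delta-(e^\psi-1)e^UX\}$. The function $E_0[\mathcal L(\psi)\mathcal L(\psi')\mid U]$ is smooth in $(\psi,\psi')$ and equals one when $\psi\psi'=0$. Its logarithm is therefore $i(U)\psi\psi'+O(h^3)$ for a bounded function $i$. With $\psi'$ built from a conditionally independent copy of the signs, the conditional chi-squared divergence satisfies
$$
1+\chi^2\le e^{Cnh^3}\prod_{\text{cells}}E\exp\Big\{\sum_{j\text{ in the cell}}i(U_j)\psi_j\psi_j'\Big\}.
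$$
In a cell containing one subject, the conditional mean of the sign is $U_j/2$. So $\psi_j$ is centered, and the factor is $1+O(h^4)$. Any other cell contributes at most $e^{Ch^2}$ per subject. The expected number of subjects who share a cell is at most $n^2/K$. Using $\mathrm{TV}\le\min(1,\sqrt{\chi^2})$ and averaging over the covariates gives
$$
\mathrm{TV}(P_0,P_1)\le C(nh^3+h^2n^2/K)^{1/2}. \tag{A.12}
$$

(i) The classes grow as $r$ decreases, so it suffices to take $r=1$. For a small fixed $\alpha>0$, choose $K\in[n/\alpha,2n/\alpha)$. Then (A.12) is at most $C\alpha+o(1)$, while $\sqrt n\,h\ge\sqrt{\alpha/2}$.

Suppose that an estimator with the stated property exists. Convergence along every sequence is uniform over the signs. The event $\{\hat\beta>1-h/4\}$ then has probability at least $1/2+c\sqrt\alpha-o(1)$ under $P_0$ and at most $1/2-c\sqrt\alpha+o(1)$ under $P_1$. Here $c$ depends only on the bound for $V_n$. For small $\alpha$, this contradicts (A.12).

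(ii) Choose $K$ within a factor of two of $n^{2/(r+1)}/\alpha$. Since $r>1/2$, we have $nh^3\to0$. So (A.12) is below $1/2$ for small $\alpha$ and large $n$. The two values of $\beta^*$ differ by $h/2\asymp n^{-r/(r+1)}$, and the two-point testing bound proves the claim. The assertion for $r\le1/2$ follows by inclusion of the classes.

(iii) Let $U$ have independent uniform signs, independent of $W$, and let $\eta^*=0$, $T^c=1$ and $\Lambda_0(t)=t$. Consider the $d$ models in which a single coordinate of $\beta^*$ equals $c\sqrt{(\log d)/n}$. The Kullback–Leibler divergence of each $n$-sample law from the law with $\beta^*=0$ is at most $Cc^2\log d$. For small $c$ and large $d$, Fano's inequality bounds the maximal selection error below by $1/2$. ∎

## References

[1] Bradic, J., Fan, J. and Jiang, J. (2011). Regularization for Cox's proportional hazards model with NP-dimensionality. *Ann. Statist.* **39** 3092–3120.

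[2] Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

[3] Donald, S. G. and Newey, W. K. (1994). Series estimation of semilinear models. *J. Multivariate Anal.* **50** 30–40.

[4] Du, P., Ma, S. and Liang, H. (2010). Penalized variable selection procedure for Cox models with semiparametric relative risk. *Ann. Statist.* **38** 2092–2117.

[5] Fan, J. and Li, R. (2002). Variable selection for Cox's proportional hazards model and frailty model. *Ann. Statist.* **30** 74–99.

[6] Goldstein, L. and Langholz, B. (1992). Asymptotic theory for nested case-control sampling in the Cox regression model. *Ann. Statist.* **20** 1903–1928.

[7] Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* **49** 3206–3227.

[8] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

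[9] Hu, Y. and Lian, H. (2013). Variable selection in a partially linear proportional hazards model with a diverging dimensionality. *Statist. Probab. Lett.* **83** 61–69.

[10] Huang, J. (1999). Efficient estimation of the partly linear additive Cox model. *Ann. Statist.* **27** 1536–1563.

[11] Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.

[12] Lian, H., Li, J. and Tang, X. (2014). SCAD-penalized regression in additive partially linear proportional hazards models with an ultra-high-dimensional linear part. *J. Multivariate Anal.* **125** 50–64.

[13] Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

[14] Lin, Y. (2000). Tensor product space ANOVA models. *Ann. Statist.* **28** 734–755.

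[15] Liu, L., Mukherjee, R., Newey, W. K. and Robins, J. M. (2017). Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577.

[16] Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* **3** 1305–1321.

[17] Sun, Y., Kang, J., Haridas, C., Mayne, N. R., Potter, A. L., Yang, C.-F. J., Christiani, D. C. and Li, Y. (2023). Penalized deep partially linear Cox models with application to CT scans of lung cancer patients. arXiv:2303.05341.

[18] Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* **8** 1–230.

[19] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[20] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[21] Yu, Z., Levine, M. and Cheng, G. (2019). Minimax optimal estimation in partially linear additive models under high dimension. *Bernoulli* **25** 1289–1325.

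[22] Zhang, T. (2011). Adaptive forward-backward greedy algorithm for learning sparse representations. *IEEE Trans. Inform. Theory* **57** 4689–4708.

[23] Zhong, Q., Mueller, J. and Wang, J.-L. (2022). Deep learning for the partially linear Cox model. *Ann. Statist.* **50** 1348–1375.
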